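# The sample size of the cross-entropy method for vanishing probabilities in high dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cross-entropy (CE) method for estimating a Gaussian probability $p$ when the dimension $d$ grows and $p\to0$. For the standard algorithm, no polynomial sample size suffices, even for a half-space. When $\log d\ll\log(1/p)\le d^{o(1)}$, there is a sharp threshold at $\exp(\frac12\log^2d)$ samples per iteration. Above it, the method succeeds for all convex events whose level sets are at bounded Kullback–Leibler divergence from a Gaussian. Below it, on a half-space, the covariance collapses irreversibly. We then show that a CE scheme with truncated weights, levels chosen by a weighted median and a projection of rank $r$ removes this barrier. It stops after $O(\log(1/p))$ iterations. For convex level sets, it returns a nearly optimal auxiliary density using about $e^{O(K+1)}(r+1)d$ samples per iteration, where $K$ is the divergence of the best Gaussian approximation at the worst level. For arbitrary measurable events, a bounded divergence is obtained at a cost doubly exponential in $K$. Lower bounds show that these dependencies on $K$ have the right form.

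**Keywords:** importance sampling; rare events; cross-entropy; curse of dimensionality; weight degeneracy; dimension reduction.

## 1. Introduction

Let $f$ be the standard Gaussian density on $\mathbb R^d$ and let $A=\{\varphi>q\}$, where $\varphi$ can only be evaluated pointwise. Importance sampling (IS) with auxiliary density $g$ estimates $p=\int_Af$ by

$$\hat p=\frac1{n_p}\sum_{i=1}^{n_p}\frac{f(Y_i)}{g(Y_i)}\mathbf 1_A(Y_i),\qquad Y_i\text{ i.i.d.}\sim g.\tag{1}$$

The CE method [21] learns a Gaussian $g$ by raising the level of $\varphi$ step by step, with $n$ samples at each step. Beh, Shadmi and Simatos [4] proved that a polynomial $n$ is enough when the number of steps is fixed and $p$ is bounded away from $0$. In that regime, $g=f$ already gives a consistent estimator. The method was designed for the regime $p\to0$, which is left open in [4] and described as essentially unknown in [3]. There the number of steps diverges, the covariances become singular, and one must prove that the algorithm reaches $A$ at all.

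This paper analyzes the whole algorithm in that regime and reaches two conclusions. First, the standard method needs a quasi-polynomial sample size, and we identify the constant in the exponent. Second, this cost is avoidable. A truncated and projected scheme uses about $d\log(1/p)$ evaluations in total, whenever the level sets of $\varphi$ have good auxiliary densities whose covariance is a bounded-rank perturbation of the identity. It needs no smoothness, convexity, gradient or conditional sample. We also treat two other questions raised in [4]: the use of a single sample for the level and the moments, and the combination of CE with projection.

Section 2 states the results and discusses earlier work, and Section 3 collects preliminary results. Sections 4, 5 and 6 prove Theorems 2.3, 2.2 and 2.1, in increasing order of difficulty. Two propositions are proved in the appendix.

## 2. Main results

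### 2.1. Minimal notation

For a density $g$, we write $g(B)$ for the mass of $B$, $g|_B$ for the conditional density and $\mathbb E_g$ for the expectation. The Kullback–Leibler divergence is $D(\cdot\|\cdot)$. The abbreviation whp means with probability tending to $1$ as $d\to\infty$.

Throughout, $\varphi$ is measurable, each set $\{\varphi=s\}$ is Lebesgue-null, and $p>0$. Put

$$A_s=\{\varphi>s\},\qquad p_s=f(A_s),\qquad \pi_s=f|_{A_s},\qquad L=\log(e/p).$$

The *convex case* is the case where $A_s$ is convex for every $s\le q$.

For $0\le r\le d$, let $\mathcal G_r$ be the set of nonsingular Gaussians $N(\mu,\Sigma)$ with $\operatorname{rank}(\Sigma-I)\le r$, and let

$$k_r(s)=\min_{g\in\mathcal G_r}D(\pi_s\|g),\qquad K_r=\sup_{s\le q}k_r(s).$$

The maximizer of $\mathbb E_\nu\log g$ over $\mathcal G_r$ is explicit for any law $\nu$ with nonsingular covariance [11]. One keeps the mean of $\nu$ and the $r$ eigenvalues of its covariance with the largest values of $\psi(\lambda)=\lambda-1-\log\lambda$, and replaces the other eigenvalues by $1$.

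### 2.2. A sharp threshold for the standard CE method

**Algorithm 1 (standard CE).** The parameters are $n$ and $\rho$. Let $N=\lfloor\rho n\rfloor$ and $\hat g_0=f$. For $t=0,1,\dots$:

1. Draw $Y_1,\dots,Y_n$ i.i.d. from $\hat g_t$. Let $\hat q_{t+1}$ be the $(N+1)$-th largest of the $\varphi(Y_i)$. If $\hat q_{t+1}\ge q$, stop and return $\hat g_t$.
2. Give the $N$ *elite* points, those with $\varphi(Y_i)>\hat q_{t+1}$, weights $w_i\propto f(Y_i)/\hat g_t(Y_i)$ summing to $1$. Let $\hat g_{t+1}=N(\hat\mu_{t+1},\hat\Sigma_{t+1})$ have their weighted mean and covariance.

The estimator (1) always uses a fresh sample.

**Theorem 2.1.** *Let $\varphi(x)=x(1)$, and fix $\rho\in(0,\frac12]$ and $\varepsilon\in(0,\frac12)$. Assume that $d\to\infty$ and*

$$d^{1+\varepsilon}\le n\le\exp\big((\tfrac12-\varepsilon)\log^2d\big),\qquad \log n=o(L\log d).$$

*Run Algorithm 1 without its stopping rule. There are $c,C>0$, depending only on $\rho$ and $\varepsilon$, such that the following holds.*

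*(a) For an iterate selected from the run by any rule, and for any $n_p\le\min(p^{-1+\varepsilon},\exp(d^c))$, we have $\hat p/p\to0$ in probability.*

*(b) Whp, $\lim_{t\to\infty}\hat\Sigma_t=0$ and $\sup_t\hat q_t\le C\log n$. In particular, if $L\gg\log^2n$, then whp Algorithm 1 never stops.*

For $n=d^\kappa$ with fixed $\kappa>1$, the assumptions reduce to $p\to0$. Thus every polynomial sample size fails, however slowly $p$ vanishes.

**Theorem 2.2.** *Fix $K\ge0$, $\varepsilon\in(0,\frac12)$ and $0<\rho\le\frac12e^{-2(K+1)}$. Consider the convex case, with $K_d\le K$, $d\to\infty$ and*

$$n\ge\exp\big((\tfrac12+\varepsilon)\log^2(dL)\big).$$

*Then whp Algorithm 1 stops within $2L$ iterations and returns $\hat g$ with $D(\pi_q\|\hat g)\le C(K,\rho)$. Consequently, $\hat p/p\to1$ in probability for every $n_p\to\infty$.*

Half-spaces have bounded $K_d$ by Proposition 2.4. For $\log d\ll L\le d^{o(1)}$, the two theorems therefore match, and the threshold is

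$$\log n=(\tfrac12+o(1))\log^2d .$$

*Discussion on the threshold.* The following heuristic explains its value. Far in the tail, the standardized first coordinate is exponential under $\pi_s$ and Gaussian under the auxiliary density. A sample of size $n$ therefore misses a fraction of about $e^{-\sqrt{2\log n}}$ of the target. The covariance update tolerates a missed fraction of about $1/d$.

### 2.3. A linear sample size with truncation and projection

**Algorithm 2 (truncated CE).** The parameters are $n$, $r$ and $M$. Let $\hat g_0=f$, $\hat q_0=-\infty$ and $\hat p_0=1$. For $t=0,1,\dots$:

1. Draw $Y_1,\dots,Y_n$ i.i.d. from $\hat g_t$, and define
$$\omega=\min\Big(\frac f{\hat p_t\hat g_t},M\Big),\qquad \hat G(s)=\frac1n\sum_i\omega(Y_i)\mathbf 1_{A_s}(Y_i).$$
2. Set $\hat q_{t+1}=\min\big(q,\inf\{s\ge\hat q_t:\hat G(s)\le\hat G(\hat q_t)/2\}\big)$ and $\hat p_{t+1}=\hat p_t\hat G(\hat q_{t+1})$.
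3. Let $\hat g_{t+1}$ maximize $\sum_i\omega(Y_i)\mathbf 1\{\varphi(Y_i)>\hat q_{t+1}\}\log g(Y_i)$ over $g\in\mathcal G_r$. If $\hat q_{t+1}=q$, stop and return $\hat g_{t+1}$.

**Theorem 2.3.** *There is a universal constant $C$ with the following property. Let $\alpha,\varepsilon\in(0,1)$ and*

$$n\ge M^3(r+1)\big(d+\log(L/\alpha)\big).$$

*In each of the following cases, with probability at least $1-\alpha$, Algorithm 2 is well defined, stops within $2L$ iterations and returns a density $\hat g$ satisfying the stated bound.*

*(a) In the convex case, if $\log M\ge C(K_r+1)/\varepsilon^2$:*

$$D(\pi_q\|\hat g)\le(1+\varepsilon)\min_{g\in\mathcal G_r}D(\pi_q\|g)+\varepsilon .$$

*(b) For arbitrary $\varphi$, if $\log M\ge e^{C(K_r+1)}$:*

$$D(\pi_q\|\hat g)\le e^{C(K_r+1)}.$$

By (3) below, these bounds control the relative error of $\hat p$. When $K_r$ is bounded, any $n_p\to\infty$ is enough, and learning costs $O((r+1)L(d+\log(L/\alpha)))$ evaluations. The order $rd$ was obtained in [4] assuming $\inf p>0$ and access to exact samples from $\pi_q$. Theorem 2.3 needs neither assumption, and the projection directions are computed from the same sample.

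### 2.4. Discussion of the parameter $K_r$

The first bound below shows that $K_r$ is bounded in the regime of [4]. The other two allow arbitrarily small $p$.

**Proposition 2.4.** *With a universal constant $C$:*

*(a) $K_r\le\log(1/p)$ for every $\varphi$.*

*(b) In the convex case, $K_r\le Cj$ if $\varphi$ depends only on $j\le r$ linear forms.*

*(c) $K_r\le\frac12\log(r+L)+C$ if $\varphi$ is a concave polynomial of degree at most two whose Hessian has rank at most $r$.*

**Proposition 2.5.** *There are universal constants $c,C>0$ such that the following holds.*

*(a) If $A$ is convex and $k_r(q)\ge C$, then $\mathbb P(\hat p\le p/2)\ge0.9$ for every $g\in\mathcal G_r$ and every $n_p\le e^{ck_r(q)}$.*

*(b) For each $K\ge C$, there is a family of problems with $K_2\le K$ and $d,L\le e^K$ on which any algorithm needs $\exp(e^{K/2})$ evaluations of $\varphi$, in the worst case, to estimate $p$ within a factor $2$ with probability $3/4$.*

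In the convex case, suppose that each $p_s$ can be estimated from $n_0\ge2$ samples of some unknown density in $\mathcal G_r$. Part (a) gives $K_r=O(\log n_0)$, so Algorithm 2 finds a nearly optimal density at cost $n_0^{O(1)}(r+1)L(d+\log L)$. Part (b) shows that the double exponential in Theorem 2.3(b) cannot be avoided. We do not determine the best constants in these exponents.

### 2.5. Literature overview

#### 2.5.1. Sample size and weight degeneracy

Chatterjee and Diaconis [9] related the sample size of IS to the Kullback–Leibler divergence. Inequality (3) and Proposition 2.5(a) follow their truncation argument. Degeneracy of the weights in one high-dimensional step was analyzed in [5], and Lemma 6.4 is a statement of this type. Weight truncation is due to Ionides [14], and it was used within adaptive schemes in [16]. The stability property of Section 3.3 is a form of the small-ball idea of Mendelson [20].

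#### 2.5.2. Cross-entropy and rare events

Convergence of a modified CE scheme on a fixed problem is studied in [13]. The results closest to ours are [4] and its two sequels. Beh, Morio and Simatos [3] find a polynomial phase transition for one IS covariance estimate, assuming $\inf p>0$. Beh, Flayac, Morio and Simatos [2] allow $p\to0$ and prove that the optimal Gaussian for a half-space has bounded divergence. They take this density as given, whereas we study the cost of learning it.

Projected CE schemes appear in [11, 23], and choosing levels by a conditional probability is the idea of subset simulation [1]. Variance collapse motivates the covariance floors of [18]. Sharp small-noise results for gradient-based IS in fixed dimension are given in [17]. Markov chain methods compute the Gaussian measure of convex sets containing the unit ball in polynomial time [10], without Gaussian auxiliary densities.

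### 2.6. Proof overview

On a level set, the logarithm of the likelihood ratio is a quadratic polynomial. We control it in coordinates adapted to the current level, so that $p$ disappears from the estimates.

For Theorem 2.3, we show that discarding a small part of the target changes the CE objective only by a controlled factor. The resulting bound does not depend on the error at the previous step, so errors do not accumulate. For Theorem 2.2, we bound the tail of the log-likelihood ratio with the sharp constant. For Theorem 2.1, the Poincaré inequality shows that missed mass forces many large weights. These distort the covariance in many directions, after which one point takes almost all the weight.

## 3. Preliminary results

### 3.1. Further notation

We write $|x|$ for the Euclidean norm, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms. Let $\Psi(S)=\frac12\sum_j\psi(\lambda_j(S))$, and let $\bar\Phi$ be the standard normal tail function. A *quadratic* is a polynomial of degree at most two.

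*Coordinates whitening $\pi$* are affine coordinates $u$ in which $\pi$ has mean $0$ and covariance $I$. The Gaussian with the mean and covariance of $\pi$ is denoted by $g_\pi$. The positive constants $c,C$ may change between lines and are universal unless stated otherwise.

In Algorithm 1, conditionally on the past and on $\hat q_{t+1}=s'$, the elite points in random order are i.i.d. with density $\hat g_t|_{A_{s'}}$. This standard property of order statistics handles the dependence between the two steps.

### 3.2. Consequences of a bounded divergence

Let $D(\pi\|g)\le D$ and $F=\log(\pi/g)$. Since $\pi(F<-x)\le e^{-x}$, the negative part satisfies $\mathbb E_\pi F_-\le1$ and $\mathbb E_\pi F_-^2\le2$. Markov's inequality and data processing give

$$\pi(F>x)\le\frac{D+1}x,\qquad \pi(E)\log\frac1{g(E)}\le D+1.\tag{2}$$

Take $\pi=\pi_q$ and split (1) according to whether $\pi/g\le\sqrt{n_p}$. Bounding the first part by its variance and the second by its mean gives

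$$\mathbb E\,|\hat p/p-1|\le n_p^{-1/4}+\frac{4(D+1)}{\log n_p}.\tag{3}$$

### 3.3. Results on quadratic polynomials

For a log-concave law $\nu$ and a nonzero quadratic $F$, Carbery and Wright [8] proved that

$$\|F\|_{L^m(\nu)}\le Cm^2\|F\|_{L^1(\nu)}\quad(m\ge1),\qquad \nu\big(|F|\le x\|F\|_{L^2(\nu)}\big)\le C\sqrt x.\tag{4}$$

By the inequalities of Markov and Hölder, it follows that for $\nu(E)\le\beta\le1$,

$$\nu\big(|F|>x\,\mathbb E_\nu|F|\big)\le Ce^{-c\sqrt x},\qquad \mathbb E_\nu[|F|;E]\le C\beta\log^2(e^2/\beta)\,\mathbb E_\nu|F|.\tag{5}$$

**Lemma 3.1.** *If $g$ is Gaussian and $D(\pi\|g)\le D$, then every nonzero quadratic $F$ satisfies*

$$\pi\big(|F|\le e^{-C(D+1)}\|F\|_{L^2(g)}\big)\le\tfrac14,\qquad \mathbb E_\pi|F|\le C(D+1)\|F\|_{L^2(g)}.$$

*Proof.* The first bound combines (4) for $g$ with (2). For the second, Gaussian quadratics satisfy $\mathbb E_g\exp(c|F|/\|F\|_{L^2(g)})\le C$. Apply the entropy inequality $\mathbb E_\pi U\le D+\log\mathbb E_ge^U$. ∎

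Call $\pi$ *$(\eta,b)$-stable* if $\mathbb E_\pi[|F|;E^c]\ge b\,\mathbb E_\pi|F|$ for every quadratic $F$ and every $E$ with $\pi(E)\le\eta$.

**Corollary 3.2.** *Every $\pi_s$ with $s\le q$ is $(\frac1{10},e^{-C(K_r+1)})$-stable. In the convex case, it is $(\eta,1-C\sqrt\eta)$-stable for every $\eta$.*

*Proof.* The first claim follows from Lemma 3.1. The second follows from Cauchy–Schwarz and (4), because $\pi_s$ is log-concave. ∎

**Lemma 3.3.** *Let $g,g^*\in\mathcal G_r$ satisfy $D(\pi\|g^*)\le D(\pi\|g)=D$. Then $\log(g^*/g)=\sum_j\gamma_jh_j^2$, where the $h_j$ are affine, $\mathbb E_\pi h_j^2=1$ and $\sum_j|\gamma_j|\le C\sqrt{r+1}\,(1+D)$.*

*Proof.* In coordinates whitening $\pi$, write $g=N(m,P^{-1})$. Then

$$D=D(\pi\|g_\pi)+\Psi(P)+\tfrac12m^\top Pm.$$

Since $(\lambda-1)^2\le C(\psi(\lambda)+\psi(\lambda)^2)$, we get $\|P-I\|_F\le C(1+D)$. Also $|Pm|^2\le2D\|P\|\le C(1+D)^2$. The same bounds hold for the parameters $m^*,P^*$ of $g^*$. Now

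$$\log(g^*/g)=\tfrac12u^\top(P-P^*)u-(Pm-P^*m^*)^\top u+c_0.$$

The matrix $P-P^*$ has rank at most $2r$, because this holds in the original coordinates. Its nuclear norm is therefore at most $C\sqrt r(1+D)$. Taking expectations under $\pi$ gives $|c_0|\le D+\frac12\|P-P^*\|_*$.

Hence $\log(g^*/g)=V^\top\Gamma V$, with $V=(1,u)$ and $\|\Gamma\|_*\le C\sqrt{r+1}(1+D)$. Diagonalize $\Gamma$ and use $\mathbb E_\pi VV^\top=I$. ∎

### 3.4. Further known results

We use four other facts.

- A real log-concave variable with mean $0$ and variance $1$ satisfies $\mathbb P(|U|>x)\le e^{1-x}$ [19].
- Its law satisfies the Poincaré inequality with a universal constant [6], and so does any product of such laws.
- If $B$ is a convex set, $\pi=f|_B$ and $U$ is a convex function, then $\mathbb E_\pi U(X-\mathbb E_\pi X)\le\mathbb E_fU(X)$ (Hargé [12]). In particular, the covariance of $\pi$ is at most $I$.
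- Let $H$ be a sum of independent positive semidefinite $d\times d$ matrices of norm at most $a$. If $\mathbb EH\succeq0.9I$, then $\mathbb P(\lambda_{\min}(H)<3/4)\le de^{-c/a}$. If $\mathbb EH\preceq I$ and $x\ge e^2$, then $\mathbb P(\|H\|>x)\le de^{-x/a}$. These are the matrix Chernoff bounds [22].

## 4. Proof of Theorem 2.3

Assume that all $\pi_s$, $s\le q$, are $(\eta,b)$-stable, with $\eta\le\frac1{10}$ and $0<b\le1$. Put $\bar D=2(K_r+3)/b$, and assume that $\log M\ge C(\bar D+1)/\eta$ with $C$ large.

**Induction hypothesis.** *With $s=\hat q_t$, we have $p_s/\hat p_t\in[\frac12,2]$ and $D(\pi_s\|\hat g_t)\le\bar D$.*

This holds at $t=0$.

**Proposition 4.1.** *Suppose that the hypothesis holds at $t$, with $s<q$, and write $s'=\hat q_{t+1}$. With conditional probability at least $1-\alpha/(2L)$, the hypothesis holds at $t+1$, either $s'=q$ or $p_{s'}\le\frac35p_s$, and*

$$D(\pi_{s'}\|\hat g_{t+1})\le\frac{k_r(s')+2(1-b)+2\sqrt\eta}{b(1-\eta)}.\tag{6}$$

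*Proof.* Put $\kappa=p_s/\hat p_t$ and $W=\pi_s/\hat g_t$. On $A_s$ we have $\omega=\kappa W\chi$, where $0\le\chi\le1$ and $\chi=1$ outside $E=\{W>M/2\}$. By (2), $\pi_s(E)\le\eta/4$.

*Step 1: concentration, uniformly in the level.* Let $V=(1,z)$, where $z$ whitens $\hat g_t$. For $v\ge s$, define

$$\hat H(v)=\frac1n\sum_i\omega(Y_i)\mathbf 1_{A_v}(Y_i)V_iV_i^\top,\qquad H(v)=\mathbb E\hat H(v).$$

Let $\varepsilon_0=M^{-1/4}/\sqrt{r+1}$. For a unit vector $y$, the variable $\omega\mathbf 1_{A_v}(y^\top V)^2$ has subexponential norm at most $CM$. Bernstein's inequality and a $\frac14$-net of the sphere [24] give

$$\mathbb P\big(\|\hat H(v)-H(v)\|>\varepsilon_0\big)\le2\cdot9^{d+1}e^{-cn\varepsilon_0^2/M^2}\le2\cdot9^{d+1}e^{-c\sqrt M(d+\log(L/\alpha))}.$$

Both $H$ and $\hat H$ decrease in the semidefinite order, and $H$ is continuous. Choose a grid of at most $2+M(d+1)/\varepsilon_0$ levels, from $s$ to $+\infty$, between which $\operatorname{tr}H$ decreases by at most $\varepsilon_0$. A union bound and monotonicity give, with probability at least $1-\alpha/(2L)$,

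$$\sup_{v\ge s}\|\hat H(v)-H(v)\|\le2\varepsilon_0.\tag{7}$$

We work on this event.

*Step 2: the new level.* The top-left entry in (7) yields

$$\sup_{v\ge s}|\hat G(v)/\kappa-p_v/p_s|\le\eta/4+4\varepsilon_0\le1/30.$$

The jumps of $\hat G$ are at most $M/n\le M^{-2}$. Hence $p_{s'}/p_s\ge2/5$, and $p_{s'}/p_s\le3/5$ unless $s'=q$. It also follows that $|\hat p_{t+1}/p_{s'}-1|\le1/12$.

Write $\pi=\pi_{s'}$. Since $\pi\le\frac52\pi_s$, we have $\pi(E)\le\eta$ and $D(\pi\|\hat g_t)\le C(\bar D+1)$. Lemma 3.1 gives $\mathbb E_{\hat g_t}h^2\le e^{C(\bar D+1)}\mathbb E_\pi h^2$ for every affine $h$. Define

$$\hat{\mathbb E}F=\frac{p_s}{\kappa p_{s'}n}\sum_i\omega(Y_i)\mathbf 1_{A_{s'}}(Y_i)F(Y_i).$$

Then (7) implies that, for every affine $h$,

$$|\hat{\mathbb E}h^2-\mathbb E_\pi[\chi h^2]|\le e^{C(\bar D+1)}\varepsilon_0\,\mathbb E_\pi h^2.\tag{8}$$

Because $\bar D\ge1/b$, the assumption on $M$ makes $e^{C(\bar D+1)}M^{-1/4}$ smaller than any prescribed universal multiple of $\eta b$. By stability, $\hat{\mathbb E}h^2>0$ for $h\ne0$. The weighted covariance is thus nonsingular, and $\hat g_{t+1}$ exists.

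*Step 3: the new density.* Let $g^*$ attain $k=k_r(s')$, and put $D=D(\pi\|\hat g_{t+1})$. Consider the quadratics

$$F=\log\frac f{p_{s'}\hat g_{t+1}},\qquad F^*=\log\frac f{p_{s'}g^*}.$$

By the definition of $\hat g_{t+1}$, we have $\hat{\mathbb E}(F-F^*)\le0$. Lemma 3.3 and (8) then give

$$\mathbb E_\pi[\chi F]\le\mathbb E_\pi[\chi F^*]+\eta b(1+D).$$

Stability and Section 3.2 give

$$\mathbb E_\pi[\chi F]\ge b\,\mathbb E_\pi|F|-2\mathbb E_\pi F_-\ge bD-2(1-b),$$

$$\mathbb E_\pi[\chi F^*]\le k+\mathbb E_\pi[F^*_-;E]\le k+\sqrt{2\eta}.$$

These three inequalities imply (6), whose right-hand side is at most $\bar D$. ∎

On the events of Proposition 4.1, the number of iterations is at most $1+\log(1/p)/\log(5/3)\le2L$, so a union bound applies. By Corollary 3.2, we may take $\eta=c\varepsilon^2$ and $b=1-C\sqrt\eta$ in case (a), and $\eta=\frac1{10}$ and $b=e^{-C(K_r+1)}$ in case (b). Inequality (6) at the last iteration proves the theorem. ∎

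## 5. Proof of Theorem 2.2

In this section, constants may depend on $K$, $\rho$ and $\varepsilon$.

### 5.1. Tail of the log-likelihood ratio

**Lemma 5.1.** *Let $s\le q$, $\pi=\pi_s$ and $F=\log(f/(p_sg_\pi))$. Then $\|F\|_{L^2(g_\pi)}\le C$, and for every $\gamma>0$,*

$$\pi(F>x)\le C_\gamma e^{-(1-\gamma)\sqrt{2x}},\qquad x\ge0.$$

*Proof.* Since $\mathbb E_\pi|F|\le K+2$, we have $\pi(|F|\le2K+4)\ge\frac12$. Lemma 3.1 gives the first claim.

Let $\lambda_j\le1$ be the eigenvalues of the covariance of $\pi$. In whitening coordinates along its eigenvectors,

$$F=\mathbb E_\pi F+\tfrac12\sum_j(1-\lambda_j)(u_j^2-1)+b^\top u.$$

The first claim bounds $|b|$ and $\sum_j(1-\lambda_j)^2$. Thus $J=\{j:\lambda_j<\frac12\}$ has bounded size, and

$$F\le K+\tfrac12|u_J|^2+b^\top u+F_2,\qquad F_2=\tfrac12\sum_{j\notin J}(1-\lambda_j)(u_j^2-1).$$

Hargé's inequality gives

$$\mathbb E_\pi e^{F_2/2}\le\prod_{j\notin J}\Big(1-\frac{1-\lambda_j}{2\lambda_j}\Big)^{-1/2}e^{-(1-\lambda_j)/4}\le\exp\Big(\sum_j(1-\lambda_j)^2\Big)\le C.$$

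So $F_2$ and $b^\top u$ have exponential upper tails, and each exceeds $\gamma x$ with probability at most $Ce^{-c\gamma x}$. Finally, a net of the unit sphere of $\mathbb R^J$ and the first fact in Section 3.4 give $\pi(|u_J|>y)\le C_\gamma e^{-(1-\gamma)y}$. The second claim follows after decreasing $\gamma$. ∎

### 5.2. Induction

Put $\Lambda=dL$ and $\tau=\Lambda^{-\varepsilon/8}$. Call a Gaussian $g$ *accurate at level $s$* if $\|\mathbb E_gVV^\top-I\|_*\le\tau$, where $V=(1,u)$ and $u$ whitens $\pi_s$. The density $f$ is accurate at level $-\infty$.

Suppose that $g=\hat g_t$ is accurate at level $s<q$, and let $\pi$ and $F$ be as in Lemma 5.1. The quadratic $G=\log(g_\pi/g)$ equals $V^\top\Gamma V$ with $\|\Gamma\|_*\le C\tau$. Its $L^1$ norm under either $\pi$ or $g_\pi$ is therefore at most $C\tau$. In particular, $g$ and $g_\pi$ are $o(1)$ apart in total variation. By (5) and Lemma 5.1, for each $\gamma>0$ and large $d$,

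$$\pi(F+G>x)\le C_\gamma e^{-(1-\gamma)\sqrt{2x}}.\tag{9}$$

*The new level.* Write $s'=\hat q_{t+1}$. The variable $g(A_{s'})$ has law $\mathrm{Beta}(N+1,n-N)$. Outside an event of probability $O(1/n)=o(1/L)$, we thus have $g_\pi(A_{s'})\in[\rho/2,2\rho]$.

By (2) and the choice of $\rho$, we get $\pi(A_{s'})\le\frac12$. Hence $s'>s$. Since $\|F\|_{L^2(g_\pi)}\le C$,

$$\tfrac12\ge p_{s'}/p_s=\mathbb E_{g_\pi}[e^F;A_{s'}]\ge c.\tag{10}$$

If $s'\ge q$, the algorithm stops. In that case $\pi_q\le\pi/c$, so

$$D(\pi_q\|g)\le\log(1/c)+\mathbb E_\pi|F+G|/c\le C.$$

*The new density.* Suppose that $s'<q$ and condition on $s'$. Put $\pi'=\pi_{s'}$, $W=\pi'/g|_{A_{s'}}$ and $\theta=\Lambda^{-10}$. By (10), $W\le Ce^{F+G}$ and $\pi'\le C\pi$. The assumption on $n$ and (9), with $\gamma$ small, give

$$\pi'(W>N\theta)\le\beta:=\Lambda^{-1-\varepsilon/2}.$$

Now let $u$ whiten $\pi'$, and let $\hat H=N^{-1}\sum_iW_iV_iV_i^\top$, summed over the elite points. Then $\mathbb E\hat H=I$. For the terms with $W\le N\theta$, use the variance and $\|\cdot\|_*\le\sqrt{d+1}\|\cdot\|_F$. For the others, use (5). This gives

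$$\mathbb E\|\hat H-I\|_*\le\sqrt{(d+1)\theta\,\mathbb E_{\pi'}|V|^4}+2\mathbb E_{\pi'}[|V|^2;W>N\theta]\le Cd^{3/2}\sqrt\theta+Cd\beta\log^2\Lambda .$$

The right-hand side is $o(\tau/L)$. In the same way, the top-left entry satisfies

$$(d+1)\,\mathbb E|\hat H_{00}-1|\le(d+1)(\sqrt\theta+2\beta)=o(\tau/L).$$

Since $\mathbb E_{\hat g_{t+1}}VV^\top=\hat H/\hat H_{00}$, the density $\hat g_{t+1}$ is accurate at level $s'$ with probability $1-o(1/L)$.

By (10), there are at most $2L$ iterations. A union bound and (3) complete the proof. ∎

## 6. Proof of Theorem 2.1

### 6.1. Proof outline and additional notation

We show that the iterates follow the conditional laws until the missed mass exceeds about $1/d$. This happens at a low level. The next iterate is then degenerate, and the algorithm does not recover.

Fix a small $\delta>0$, depending on $\rho$ and $\varepsilon$, with $\delta<\varepsilon/40$. In Sections 6.1–6.4, the constants $c,C$ depend only on $\rho$, and $d$ is large. An event is *negligible* if its conditional probability given the past is at most $d^{-\kappa}$, for some fixed $\kappa>0$.

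For a symmetric matrix $S$, put

$$\Delta(S)=\sum_j\min\big((\lambda_j(S)-1)^2,1\big).$$

By interlacing, $\Delta$ changes by at most $3$ under a rank-one perturbation, or when a row and the corresponding column are deleted. Call $N(\mu,\Sigma)$ *degenerate* if $\Delta(\Sigma)\ge d^\delta$.

For $s\ge-1$, let $\mu_s$ and $\sigma_s$ be the mean and standard deviation of $x(1)$ under $\pi_s$. The usual expansion of the Mills ratio gives

$$\sup_{s\ge-1}\sigma_s<1,\qquad \sigma_s\asymp\mu_s-s\asymp\frac1{2+s},\qquad \lim_{s\to\infty}s\sigma_s=\lim_{s\to\infty}s(\mu_s-s)=1.$$

We whiten $\pi_s$ by $u_1=(x(1)-\mu_s)/\sigma_s$ and $u_\perp=(x(2),\dots,x(d))$. Then $u_\perp$ is standard Gaussian and independent of $u_1$. The density of $u_1$ is

$$\exp(c_s-a_su_1-\sigma_s^2u_1^2/2),\qquad |c_s|+|a_s|\le C,\tag{11}$$

on a half-line contained in $[-C,\infty)$.

Call a Gaussian *regular at level $s$* if, in these coordinates, it is $N(m,S)$ with

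$$|m|\le\frac1{\log d},\qquad |S_{11}-1|\le\frac1{\log d},\qquad \tfrac12I\preceq S\preceq d^{1/4}I.$$

Suppose that $g=\hat g_t$ is regular at level $s$ and is not degenerate. Outside a negligible event, the new level is

$$s'=\mu_s+\sigma_s\big(\bar\Phi^{-1}(\rho)+o(1)\big).$$

Since $\rho\le\frac12$, this gives

$$s'-s\asymp\sigma_s\asymp\sigma_{s'},\qquad g(A_{s'})\asymp1.\tag{12}$$

Condition on $s'$, write $\pi=\pi_{s'}$, and from now on use the coordinates whitening $\pi$. In these coordinates $g=N(m,S)$, with

$$|m|+S_{11}\le C,\qquad cI\preceq S\preceq Cd^{1/4}I,\qquad \Delta(S)\le2d^\delta.$$

Consequently $\|S^{-1}-I\|_F^2\le Cd^\delta$, $\Psi(S)\le Cd^{1/4+\delta}$ and $\operatorname{tr}S\le2d$.

Let $\nu=g|_{A_{s'}}$ be the law of the elite points and let $W=\pi/\nu$. On $A_{s'}$, the function $Q=\log W$ equals

$$Q(u)=c_0-a_{s'}u_1+\tfrac12(1-\sigma_{s'}^2)u_1^2+\log\frac{N(0,I)}{N(m,S)}(u),\qquad |c_0|\le C.$$

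It follows that

$$\mathbb E_\pi|\nabla Q|^2\le Cd^\delta,\qquad \mathbb E_\nu|Q|\le Cd^{1/4+\delta}.\tag{13}$$

For the second bound, Section 3.2 shows that the last term of $Q$ has $L^1(g)$ norm at most $\Psi(S)+|m|^2/2+2$. We also have

$$\partial_1Q=b_0+b_1u_1+b^\top u_\perp,\qquad |b_0|+|b|\le C,\qquad c\le b_1\le C.\tag{14}$$

Indeed, $b_1=(S^{-1})_{11}-\sigma_{s'}^2\ge(1-\sigma_{s'}^2S_{11})/S_{11}$, and $\sigma_{s'}^2S_{11}=\sigma_s^2(1+o(1))\le1-c$.

Finally, set

$$\theta=d^{-1+\delta},\qquad \beta=\pi(W>N\theta).$$

Call the step *heavy* if $\beta\ge d^{-1+5\delta}$, and *light* otherwise.

### 6.2. Heavy steps

**Lemma 6.1.** *Outside a negligible event, a heavy step produces a degenerate $\hat g_{t+1}$.*

*Proof.* Put $k=d^\delta$. Choose $a$ with $\nu(W>a)=4k/N$, which is possible because $Q$ is not constant. Let $y=\pi(W\le a)$. We first prove that

$$a\ge N\theta y/e.\tag{15}$$

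Suppose that this fails. Then $\pi(W\ge ea)\ge\beta$, and

$$\pi(a<W<ea)\le ea\,\nu(W>a)\le4k\theta y.$$

Apply the Poincaré inequality under $\pi$ to $\min(\max(Q-\log a,0),1)$. The variance of this function is at least $y\,\pi(W\ge ea)$. Its energy is bounded using (13) and (5) for the quadratic $|\nabla Q|^2$. After division by $y$, we obtain

$$\pi(W\ge ea)\le Cd^{-1+3\delta}\log^2(d/y).\tag{16}$$

If $y\ge\frac14$, this contradicts $\beta\ge d^{-1+5\delta}$. If $y<\frac14$, the left-hand side is at least $\frac12$. However, (13) and Markov's inequality give

$$y=\mathbb E_\nu[W;W\le a]\ge\tfrac14\exp(-Cd^{1/4+\delta}),$$

so the right-hand side of (16) is $O(d^{-1/2+5\delta})$. This proves (15).

Let $\mathcal H$ be the set of elite indices with $W_i>a$. Binomial concentration, Markov's inequality and (15) show that, outside a negligible event,

$$2k\le|\mathcal H|\le6k,\qquad \sum_{i\notin\mathcal H}W_i\le d^{\delta/4}Ny\le e\,d^{1-3\delta/4}a.\tag{17}$$

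Write $u_i-m=BZ_i$, where $BB^\top=S$ and $Z_i=\hat\Sigma_t^{-1/2}(Y_i-\hat\mu_t)$. Before conditioning on $s'$, the $Z_i$ are independent standard Gaussians. We use the Gaussian norm and singular value bounds [24], with a union bound and $k\log n=o(d)$. Outside a negligible event, all $|u_i-m|^2$ are at most $Cd$, and every matrix formed by at most $6k$ of the $Z_i$ has smallest singular value at least $\sqrt d/2$.

The new covariance is a rank-one perturbation of $\sum_iw_i(u_i-m)(u_i-m)^\top$. Let $w=\sum_{i\notin\mathcal H}w_i$.

- If $w\ge d^{-\delta/4}$, then (17) gives $w_i\ge d^{-1+\delta/2}/e$ for $i\in\mathcal H$. The sum has at least $2k$ eigenvalues larger than $cd^{\delta/2}\ge2$.
- If $w<d^{-\delta/4}$, the terms outside $\mathcal H$ have total trace at most $Cd^{1-\delta/4}$, and the terms in $\mathcal H$ have total rank at most $6k$. The sum has $d-o(d)$ eigenvalues below $\frac12$.

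In both cases $\Delta(\hat\Sigma_{t+1})\ge2k-C\ge d^\delta$. ∎

### 6.3. Light steps

**Lemma 6.2.** *A light step has $s\le s_*:=C_\varepsilon\sqrt{\log n/\log d}$, for a suitable constant $C_\varepsilon$.*

*Proof.* Put $R=\sqrt{2\log n}\le(1-\varepsilon)\log d$ and $E=\{x(1)>\mu_s+\sigma_s(R+2)\}$. Regularity gives $g(E)\le1/n$. Therefore

$$\pi_s(E)\le\pi(E)\le\beta+N\theta\,\nu(E)\le2d^{-1+5\delta}.$$

Suppose that $s>s_*$, with $C_\varepsilon$ large. Then $E=\{x(1)>s+v\}$ with $v\le(1+\varepsilon/2)(R+3)/s$. Hence $sv\le(1-\varepsilon/2)\log d+C$ and $v^2/2\le(\varepsilon/8)\log d$. It follows that

$$\pi_s(E)=\frac{\bar\Phi(s+v)}{\bar\Phi(s)}\ge\frac c{1+v}e^{-sv-v^2/2}\ge d^{-1+\varepsilon/4}.$$

This is a contradiction, since $5\delta<\varepsilon/8$. ∎

**Lemma 6.3.** *Outside a negligible event, a light step produces a density that is regular at level $s'$. Also, outside a negligible event, $\hat g_1$ is regular at a level in $[-1,C]$.*

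*Proof.* Put $\theta_1=d^{-1-\delta}$. We first show that

$$\pi(W>N\theta_1)\le2d^{-3\delta}.\tag{18}$$

Let $\ell=\sqrt{\delta\log d}$. Under $\pi$, both $-b^\top u_\perp$ and $\sigma_{s'}u_1$ have Gaussian upper tails. By (14), outside a set of $\pi$-mass $d^{-3\delta}$ we have $\partial_1Q\ge-C\ell$ and $\sigma_{s'}u_1\le C\ell$.

Translate such a point by $C'\ell$ in the first coordinate, with $C'$ large. Since $b_1\ge c$, the value of $Q$ increases by at least $2\ell^2=\log(\theta/\theta_1)$. By (11), the density of $\pi$ is multiplied by at least $d^{-C''\delta}$, where $C''$ depends only on $\rho$. Therefore

$$\beta\ge d^{-C''\delta}\big(\pi(W>N\theta_1)-d^{-3\delta}\big).$$

For a light step this implies (18), provided that $(8+C'')\delta\le1$.

For a scalar or vector function $F$, splitting at $W=N\theta$ gives

$$\mathbb E\Big|\frac1N\sum_iW_iF(u_i)-\mathbb E_\pi F\Big|\le\big(\theta_1\mathbb E_\pi|F|^2+\theta\,\mathbb E_\pi[|F|^2;W>N\theta_1]\big)^{1/2}+2\mathbb E_\pi[|F|;W>N\theta].$$

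Take for $F$ the constant $1$, the square of the first coordinate, and the vector $u$. In each case, (18) and Cauchy–Schwarz bound the first term by $Cd^{-\delta/4}$. By (5) and Cauchy–Schwarz, the second is at most $Cd^{-1/2+5\delta}\log^2d$. Outside a negligible event, we thus have $N^{-1}\sum_iW_i=1+o(1)$, and the first two regularity conditions hold.

It remains to bound the spectrum of $N^{-1}\sum_iW_iu_iu_i^\top$. Let $E=\{|u|^2\le d^{1+\delta/2}\}$. By (5), $\pi(E^c)$ is smaller than any power of $1/d$.

- The terms with $u_i\in E$ and $W_i\le N\theta_1$ have norm at most $d^{-\delta/2}$. By (18) and (5), their sum has mean at least $(1-o(1))I$. By matrix Chernoff, this sum is at least $\frac34I$.
- The terms with $u_i\in E$ and $W_i\le N\theta$ have norm at most $d^{2\delta}$. By matrix Chernoff, their sum has norm at most $d^{3\delta}$.
- The remaining terms have expected total trace at most $d^{6\delta}$, by (5). By Markov's inequality, their sum has norm at most $d^{7\delta}$.

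Each conclusion holds outside a negligible event. Normalizing the weights and centering gives the third regularity condition.

At the first iteration, $s'=\bar\Phi^{-1}(\rho)+o(1)$ and $W=1\le N\theta_1$. Thus $\beta=0$ and (18) holds trivially, so the rest of the argument applies. ∎

### 6.4. Collapse of a degenerate density

**Lemma 6.4.** *If $\hat g_t$ is any degenerate Gaussian, then $1-\max_iw_i\le\exp(-d^{\delta/5})$ outside a negligible event.*

*Proof.* Write $Y_i=\hat\mu_t+BZ_i$, with $B$ lower triangular and $Z_i$ standard Gaussian. Condition on the first coordinates of the $Z_i$, which determine the elite set. The elite log-weights $Q_i=\log(f/\hat g_t)(Y_i)$ are then independent quadratics in $d-1$ standard Gaussian variables. Their Hessian is a principal submatrix of $I-B^\top B$.

Fix an elite index $i$. After a rotation,

$$Q_i(z)=\text{const}+\sum_j\big(\tfrac12a_jz_j^2+b_jz_j\big),\qquad \sum_j\min(a_j^2,1)\ge d^\delta-3.$$

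Put $c_j=\max(1,|a_j|,|b_j|)$, $\bar a_j=a_j/c_j$ and $\bar b_j=b_j/c_j$. Define

$$\zeta_j=\bar a_jz_j+\bar b_j,\qquad U^2=\sum_j(\bar a_j^2+\bar b_j^2)\ge d^\delta-3.$$

Bernstein's inequality shows that, with probability at least $1-Ce^{-c\sqrt U}$,

$$U^2/2\le|\zeta|^2\le2U^2,\qquad z^\top\zeta-\sum_j\bar a_j\le U^{5/4}.\tag{19}$$

Consider the affine bijection $Tz=z+\tau\zeta$, where $\tau=U^{-3/2}$. On (19),

$$Q_i(Tz)-Q_i(z)=\tau\sum_jc_j\zeta_j^2(1+\tau\bar a_j/2)\ge\sqrt U/4\ge\gamma:=d^{\delta/4}/8.$$

On the same set, the logarithm of the factor by which $T$ changes Gaussian measure is

$$-\tau z^\top\zeta-\tfrac12\tau^2|\zeta|^2+\sum_j\log(1+\tau\bar a_j)\ge-U^{-1/4}-2/U.$$

Changing variables with the other log-weights fixed gives

$$\mathbb P\Big(Q_i\ge\max_{j\ne i}Q_j+\gamma\Big)\ge(1-Cd^{-\delta/8})\,\mathbb P\Big(Q_i\ge\max_{j\ne i}Q_j\Big)-Ce^{-cd^{\delta/4}}.$$

Sum over the elite indices. The events on the left are disjoint, and those on the right cover the probability space. Outside a negligible event, one log-weight therefore exceeds all the others by $\gamma$, and $1-\max_iw_i\le ne^{-\gamma}$. ∎

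### 6.5. End of the proof

Constants may now depend on $\varepsilon$. By (12) and Lemma 6.2, there can be at most $Cs_*^2=O(\log d)$ consecutive light steps. Lemmas 6.1 and 6.3 and a union bound show that whp there is a first degenerate iterate $\hat g_T$, with $T=O(\log d)$. Moreover, $\hat g_1,\dots,\hat g_{T-1}$ are regular at levels at most $s_*+C$.

Let $\mathcal R_t=\max_i|Y_i-\hat\mu_t|$ at iteration $t$. Conditionally on the past,

$$(\mathbb E\mathcal R_t^4)^{1/2}\le C\log n\,\operatorname{tr}\hat\Sigma_t.$$

In particular, $\operatorname{tr}\hat\Sigma_T\le\mathcal R_{T-1}^2\le d^2$ whp. Centering at the point of largest weight gives

$$\operatorname{tr}\hat\Sigma_{t+1}\le4(1-\max_iw_i)\mathcal R_t^2.$$

By Lemma 6.4, $\operatorname{tr}\hat\Sigma_{T+1}\le\exp(-d^{\delta/6})$ whp. The same lemma and Cauchy–Schwarz show that, whenever $\hat g_t$ is degenerate,

$$\mathbb E[\operatorname{tr}\hat\Sigma_{t+1}\mid\text{past}]\le\tfrac14\operatorname{tr}\hat\Sigma_t.$$

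A Gaussian whose covariance has trace at most $\frac12$ is degenerate. Iterate the last inequality from time $T+1$, up to the first time the trace exceeds $\frac12$, and sum Markov's inequality over $t$. Whp this time is infinite, $\hat\Sigma_t\to0$, and $\sum_{t>T}\mathcal R_t=o(1)$.

*Proof of (b).* Whp, at all iterations up to $T$, the first coordinate of every point lies within $2R$ standard deviations of its mean, where $R=\sqrt{2\log n}$. For $t<T$, this mean is at most $s_*+C$ and the standard deviation is at most $1$. At time $T$ they are therefore at most $s_*+C+2R$ and $2R$. So all first coordinates up to time $T$ are at most $CR^2$. Later points stay within $o(1)$ of $\hat\mu_{T+1}$. Hence $\sup_t\hat q_t\le C\log n$. The last assertion follows from $L\sim q^2/2$.

*Proof of (a).* Condition on the run, and let $g=\hat g_t$ be the selected iterate. The assumption $\log n=o(L\log d)$ gives $s_*+C=o(q)$. If $t<T$, then

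$$g(A)\le\bar\Phi(q-s_*-C)=p^{1-o(1)}.$$

Whp, none of the $n_p\le p^{-1+\varepsilon}$ points falls in $A$.

If $t\ge T$, then $g$ is degenerate. Let $\lambda_j$ be the covariance eigenvalues of its last $d-1$ coordinates. These coordinates are standard Gaussian under $\pi_q$. Subadditivity of the square root, Cauchy–Schwarz in the first coordinate and a Gaussian integral give

$$\mathbb E\sqrt{\hat p/p}\le\sqrt{n_p}\int\sqrt{\pi_qg}\le\sqrt{n_p}\prod_j\Big(\frac{2\sqrt{\lambda_j}}{1+\lambda_j}\Big)^{1/2}\le\sqrt{n_p}\,e^{-cd^\delta}.$$

This vanishes for $n_p\le\exp(d^{\delta/2})$. ∎

## Appendix: proofs of Propositions 2.4 and 2.5

*Proof of Proposition 2.4.* For (a), take $g=f$.

For (b), after a rotation, $\pi_s$ is the product of a $j$-dimensional log-concave law and a standard Gaussian. Hence $g_{\pi_s}\in\mathcal G_r$. Let $\nu$ be the density of the first factor in whitening coordinates. As in [7],

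$$D(\pi_s\|g_{\pi_s})\le\tfrac j2\log(2\pi e)+\log\sup\nu.$$

The slicing theorem of Klartag and Lehec [15], in its equivalent form for isotropic log-concave densities, gives $\sup\nu\le C^j$.

For (c), we may assume $p_s<\frac12$. For $\theta\ge0$, the density $g\propto fe^{\theta\varphi}$ is a Gaussian $N(\mu,\Sigma)\in\mathcal G_r$ with $\Sigma\preceq I$. Since $g(A_s)\to1$ as $\theta\to\infty$, we can choose $\theta$ with $g(A_s)=\frac12$.

Put $U=\log(g/f)$. Then $A_s=\{U>a\}$, where $a$ is the median of $U$ under $g$. We have $a\le L$ because $p_s\le e^{-a}$. The standard deviation $v$ of $U$ under $g$ satisfies $v\le\sqrt r+|\mu|$, and $|\mu|^2/2\le\mathbb E_gU\le a+v$. Hence $v\le C\sqrt{r+L}$.

By Prékopa's theorem, $x\mapsto g(U>x)$ is log-concave. It equals $\frac12$ at $a$, and it is at least $\frac34$ at $a-3v$. Therefore $g(a<U\le a+1)\ge c/(1+v)$. This gives $p_s\ge ce^{-a}/(1+v)$, and so $\pi_s/g\le C(1+v)$. ∎

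*Proof of Proposition 2.5.* For (a), put $k=k_r(q)$ and $F=\log(f/(pg))$. Then $\|F\|_{L^2(\pi_q)}\ge k$. By (4) and the lower tail bound in Section 3.2, we have $\pi_q(F\le2ck)\le0.02$ for $c$ small and $k$ large. The points with $F\le2ck$ thus contribute at most $0.02$ to the mean of $\hat p/p$. The probability that some point falls in $A\cap\{F>2ck\}$ is at most $n_pe^{-2ck}\le e^{-ck}$. Markov's inequality concludes.

For (b), take $q$ large and $d=\lceil q^2\rceil$. For a unit vector $v$, let

$$H_v=\{x:v^\top x>q-1,\ |x|^2\le4d\}.$$

Then $f(H_v)\ge\frac12\bar\Phi(q-1)>4\bar\Phi(q)$. Let $\varphi_0(x)=x(1)$, and let $\varphi_v$ equal $q+|x|$ on $H_v$ and $x(1)$ elsewhere. For $s\le q$, the level sets of $\varphi_v$ are $A_s=\{x(1)>s\}\cup H_v$.

Let $P$ be the orthogonal projection onto the span of $v$ and the first basis vector, and let $g=N(0,I+(q^2-1)P)$. On $A_s$ we have $|Px|\ge a:=\min(\max(s,0),q-1)$, and so $f/g\le Cq^2e^{-a^2/2}$. Also $p_s\ge\frac12\bar\Phi(a)\ge ce^{-a^2/2}/q$. Hence $K_2\le3\log q+C$. The same bound holds for $\varphi_0$, by Proposition 2.4(b). We take $q=ce^{K/3}$, so that $K_2\le K$ and $d,L\le e^K$.

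For uniformly distributed $v$, the spherical cap bound shows that any fixed point lies in $H_v$ with probability at most $e^{-(q-1)^2/8}$. Consider an algorithm making at most $\frac14e^{(q-1)^2/8}$ evaluations. With the same internal randomness, its runs on $\varphi_0$ and $\varphi_v$ coincide with probability at least $\frac34$. If it succeeds on $\varphi_0$ with probability $\frac34$, it therefore fails on some $\varphi_v$ with probability at least $\frac12$. Finally, $\frac14e^{(q-1)^2/8}\ge\exp(e^{K/2})$ for large $K$. ∎
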